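\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{hypo}[theo]{Hypothesis}
\newtheorem{const}[theo]{Constraint}
\newtheorem{rmk}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathfrak p}
\newcommand{\tn}{\mathtt n}
\newcommand{\tG}{\mathtt G}
\newcommand{\tR}{\mathtt R}
\newcommand{\bG}{\overline{\mathtt G}}
\newcommand{\NN}{\mathcal N}
\newcommand{\XX}{\mathcal X}
\newcommand{\RR}{\mathcal R}
\newcommand{\EE}{\mathcal E}
\newcommand{\BB}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
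\newcommand{\HH}{\mathcal H}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\del}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vv}{\vec v}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wk}[1]{[\![#1]\!]}

\begin{document}

\title{\bf A short convergence proof for the KAM algorithm\\ for tame vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the abstract KAM theorem of Corsi, Feola and Procesi, which produces finite dimensional invariant tori for tame vector fields in analytic and in Sobolev regularity. We cut the new error into low and high modes after the change of variables, and we measure the low modes in a weak norm. No tame estimate for commutators has to be proved, and the induction closes on four inequalities, with the original exponents. Some conventions of the original paper have to be made explicit, and its printed statement needs three corrections; we list both.
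\end{abstract}

\tableofcontents

\section{Introduction}

The goal of this paper is a short and self-contained proof of the abstract KAM theorem of Corsi, Feola and Procesi \cite[Theorem 2.25]{CFP}.\footnote{All numbers and comparisons refer to the arXiv version of \cite{CFP}.} That theorem concerns vector fields $F=N_0+G$ in variables $(\theta,y,w)\in\T^d_s\times\C^{d_1}\times\ell_{a,p}$, depending on a parameter $\xi$. A typical $N_0$ is
\[
N_0=\omega(\xi)\cdot\del_\theta+\Omega(\xi)w\,\del_w .
\]
The perturbation $G$ may be unbounded, finitely differentiable and large. Smallness is asked of $\Pi_\XX G$, a finite part of its Taylor expansion at $y=w=0$ which contains the terms that prevent this torus from being invariant. One removes $\Pi_\XX G$ by alternating two kinds of maps. The map $\Phi_n$ is the time-one flow of an approximate solution of a homological equation. The map $\LL_n$ may be chosen freely, provided it nearly preserves the size of the field. The theorem says that every such scheme converges. It does not estimate the set of parameters for which the homological equations can be solved.

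The use of changes of variables for this problem follows Moser \cite{M67}; see \cite{Po} for Hamiltonian PDEs. The use of smoothing operators and tame estimates goes back to \cite{M66,Ze}. Abstract Nash--Moser theorems in which the linearized operator is invertible only for some parameters were proved in \cite{BBP,BCP}. Autonomous Hamiltonian equations were brought within reach of that method in \cite{BB}, and quasi-linear ones in \cite{BBM}. The theorem of \cite{CFP} joins the two points of view, and it is applied in \cite{FP} to fully nonlinear Schr\"odinger equations. Other abstract or simplified approaches to KAM theory, such as \cite{Ga,AS}, address different statements. The only proof of this theorem known to us is the original one, in Section 5 and Appendices A and B of \cite{CFP}.

\medskip
{\em Description of the paper.} The setting, the algorithm and the constraints, recalled in Section \ref{sec:set}, are due to \cite{CFP}. The proof, in Section \ref{sec:proof}, rests on the following points.

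\smallskip\noindent
{\bf Cutting after the conjugation.} In \cite{CFP} the new error is first expanded, and the terms of the expansion are then estimated one by one. We first cut it at frequency $K$. The high modes are then bounded by the high norm of the new field, which the hypotheses already provide. Only the low modes are expanded. Playing a low norm against a growing high norm is, of course, the classical device of \cite{M66,BBP}.

\smallskip\noindent
{\bf A weak norm for the quadratic terms.} On the low modes we can afford to lose $\nu+2$ derivatives, where $\nu$ is the order of $G$. After this loss every function that occurs is bounded in one fixed norm, and Leibniz' rule is enough (Lemma \ref{lem:weak}). This replaces the tame estimates for commutators and double commutators, and the truncation of the non-polynomial part of $G$.

\smallskip\noindent
{\bf One conjugation lemma.} Up to a negligible field, the push-forward by $\Phi_n$ is the composition with $\Phi_n^{-1}$, and it commutes with the projection on the normal form (Lemma \ref{lem:conj}, which does the work of \cite[Lemmas B.3 and B.6]{CFP}). Thus one formula gives all the tameness constants of the new field.

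\smallskip\noindent
{\bf Four inequalities.} A single number bounds all the high norms created in one step. The constraints on the parameters then say that four inequalities hold at the first step and persist (Lemma \ref{lem:num}).

\smallskip
In informal terms the result is the following; the precise statement is Theorem \ref{thm:main}.

\begin{theorem}
Let $F_0=N_0+G_0$ be tame, with $\Pi_\XX G_0$ small. For any choice of compatible maps $\LL_n$, and of sets $\OO_n$ on which the homological equations are solvable, the maps $\HH_n=\Phi_n\circ\LL_n\circ\HH_{n-1}$ converge to a map $\HH_\infty$. One has $\Pi_\XX(\HH_\infty)_*F_0=0$ on $\bigcap_n\OO_n$, and the bounds on the rest of the field at most double.
\end{theorem}

We do not prove the statement of \cite{CFP} word for word, since one of its bounds is false as printed. Remark \ref{rmk:corr} gives the example and the three corrections we make. Remark \ref{rmk:read} lists the places where we fix or adjust a definition. No result of \cite{CFP} is used in the proof.

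\section{Functional setting and main result}\label{sec:set}

We recall the notions of \cite{CFP}, keeping only the properties that we use.

\subsection{The phase space}

\begin{hypo}\label{hyp}
The $\ell_{a,p}$ are separable Hilbert spaces, with norms increasing in $a$ and $p$. There are projectors $\Pi_{\ell_K}$, whose ranges have dense union, such that for $b,b'\ge0$
\[
\|\Pi_{\ell_K}w\|_{a+b,p+b'}\le Ce^{bK}K^{b'}\|w\|_{a,p},\qquad
\|w-\Pi_{\ell_K}w\|_{a,p}\le Ce^{-bK}K^{-b'}\|w\|_{a+b,p+b'} .
\]
\end{hypo}

Fix $s_0,a_0,\nu\ge0$, $r_0,\mathtt s>0$, an integer $\tn\ge0$, an index $\p_0>d/2$ and a large index $\p_1$; it suffices that $\p_1\ge\p_0+\nu+\tn+3$. We write $A\lesssim B$ for $A\le CB$. Here $C$ is a large constant, and $c$ a small one, depending only on $d,d_1,\tn,\mathtt s,s_0,\nu$, on the Sobolev indices, and on the constants in the definitions of this section.

Put $z=(y,w)$. The space $V_{a,p}=\C^d\times\C^{d_1}\times\ell_{a,p}$ has the norm $|\theta|/s_0+|y|_1/r_0^{\mathtt s}+\|w\|_{a,p}/r_0$, with $1$ in place of $s_0$ if $s_0=0$. The phase space is $\T^d_s\times D_{a,p}(r)$, where $\T_s^d$ is the complex strip of width $s$ around $\T^d=\T^d_0$ and
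\[
D_{a,p}(r)=\{(y,w)\in\C^{d_1}\times\ell_{a,p}:\ |y|_1<r^{\mathtt s},\ \|w\|_{a,\p_1}<r\}.
\]
The parameter $\xi$ varies in a compact set $\OO_0$ of a Euclidean space. We collect the data of a domain in $\vv=(\g,\OO,s,a,r)$, with $\g>0$ and $\OO\subseteq\OO_0$. We write $\vv'\le\vv$ if no entry of $\vv'$ exceeds that of $\vv$; only levels $a>a_0/4$ are considered, unless $a_0=0$. Given $\rho>0$ we set
\[
\vv[j]=(\g,\OO,s-j\rho s_0,a-j\rho a_0,r-j\rho r_0),\qquad \vv^{\,0}=(\g,\OO_0,s,a,r).
\]
Let $H^p(\T^d_s;E)$ have the norm $(\sum_l\av{l}^{2p}e^{2s|l|}\|h_l\|_E^2)^{1/2}$. For $h=h(\theta,\xi)$ and $p\ge\p_0$ we use the following norms, or any equivalent ones:
\begin{gather}
\|h\|_{s,a,p}=\|h\|_{H^p(\T_s^d;V_{a,\p_0})}+\|h\|_{H^{\p_0}(\T_s^d;V_{a,p})},\nonumber\\
\sup_{\xi\in\OO}\|h(\xi)\|_{s,a,p}+\g\sup_{\xi\ne\xi'\in\OO}\frac{\|h(\xi)-h(\xi')\|_{s,a,\max(p-1,\p_0)}}{|\xi-\xi'|}.\label{lip}
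\end{gather}

\subsection{Polynomial decomposition}

A {\em monomial space} $\mathcal V$ consists of the vector fields that have only one given component and are homogeneous, of given degrees, in $y_1,\dots,y_{d_1},w$. The coefficients depend on $\theta$. Averaging in $\theta$ splits it as $\av{\mathcal V}\oplus\mathcal V_0$.

If $h$ depends also on $z$, we split it into its Taylor monomials of degree at most $\tn$ at $z=0$ and a remainder. We let $\|h\|_p=\|h\|_{\vv,p}$ be the sum of the norms \eqref{lip} of these pieces. This is a function of $z$, and inequalities are meant at each $z$. The norm is invariant under real translations of $\theta$, and for scalar $b$ one has
\begin{equation}\label{norms}
\begin{gathered}
\|bh\|_p\lesssim\|b\|_p\|h\|_{\p_0}+\|b\|_{\p_0}\|h\|_p,\qquad
\|\del_\theta h\|_p\lesssim\|h\|_{p+1}\quad(p\ge\p_0+1),\\
\sup_\theta\|h\|_{V_{a,p}}\lesssim\|h\|_p,\qquad \sup_\theta\|\del_\theta h\|_{V_{a,\p_0}}\lesssim\|h\|_{\p_1}.
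\end{gathered}
\end{equation}
The first is the usual Sobolev product estimate, since each piece of $bh$ is a sum of products of pieces of $b$ and $h$. For the second, split $h_l$ by $\Pi_{\ell_{\av l}}$ to get $\av l\|h_l\|_{a,p}\lesssim\av l^{p+1-\p_0}\|h_l\|_{a,\p_0}+\|h_l\|_{a,p+1}$. The last two are the Sobolev embedding.

\medskip\noindent{\bf Tame vector fields.} Fix a small constant $\sigma>0$, of the same type as $c$. A {\em test map} for $\vv$ is a map $\Gamma=(\theta,z)+f(\theta,z,\xi)$, of class $C^{\tn+1}$ in $z$, with the following properties for some $\vv'\le\vv$. It is defined on $\T^d_{s'}\times D_{a'',p''}(r')\times\OO'$, with $a''\ge a'$ and $p''\ge\p_1$. It takes values in $\T_s^d\times D_{a',\p_1}(r)$, and
\[
\sup_z\|f\|_{\vv',\p_1}<\sigma r/r_0 .
\]
All norms along $\Gamma$ are taken on $\vv'$. We set $\|\Gamma\|_p=1+\|z\|_p+\|f\|_p$, so that $\|\Gamma\|_{\p_1}\lesssim1$.

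\begin{defi}\label{def:tame}
Let $F:\T_s^d\times D_{a',p+\nu}(r)\times\OO\to V_{a',p}$, for $a'\le a$ and $\p_0\le p\le q$, be of class $C^{k+\tn+1}$. It is {\em $C^k$-tame up to order $q$} on $\vv$, with non-decreasing constants $C_p=C_{\vv,p}(F)$, if
\begin{equation}\tag{$T_m$}
\|d_z^mF(\Gamma)[h_1,\dots,h_m]\|_p\le C_p+C_{\p_0}\Lambda_p,\qquad
\Lambda_p:=\|\Gamma\|_{p+\nu}+\sum_j\|h_j\|_{p+\nu},
\end{equation}
for $0\le m\le k$, $\p_0\le p\le q$, all test maps $\Gamma$ and all $h_j(\theta,z,\xi)$ with $\|h_j\|_{\p_0+\nu}\le1$.
\end{defi}

By homogeneity in the $h_j$, this is the inequality of \cite[Definition 2.13]{CFP}. Constants may be increased, and we always take $C_p=C_{\p_1}$ for $p\le\p_1$. They remain valid on any $\vv'\le\vv$, and they add under sums and integrals of fields. Note that $\Lambda_{\p_0}\lesssim1$.

\subsection{Normal form decomposition}

Fix independent spaces $\NN$ and $\XX$ of polynomial fields of degree at most $\tn$. The space $\NN$ is a sum of spaces $\mathcal V$ or $\av{\mathcal V}$. The space $\XX$ is a sum of spaces $\mathcal V$, $\av{\mathcal V}$ or $\mathcal V_0$, and it contains the $y$- and $w$-components of degree zero. Taylor expansion and averaging define projections $\Pi_\NN$ and $\Pi_\XX$. We set $\Pi^\perp=\id-\Pi$ and $\Pi_\RR=\id-\Pi_\NN-\Pi_\XX$. If $\Pi_\XX F=0$, the torus $z=0$ is invariant for $F$. We write $\Phi_*F=(d\Phi[F])\circ\Phi^{-1}$, where $\Phi^{-1}$ is a left inverse, and $[g,F]=dg[F]-dF[g]$.

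\begin{defi}[{\bf Regular vector fields}]\label{def:reg}
These form a space of polynomial fields of degree at most $\tn$, whose $\theta$-component does not depend on $z$. It has norms $|\cdot|_p=|\cdot|_{\vv,p}$, increasing in $\vv$ and $p$. We denote by $\BB$ the subspace of bounded fields, for which norms and tameness refer to $\nu=0$. We require the following, for $p\ge\p_1$.
\begin{enumerate}
\item A regular $f$ is $C^k$-tame for all $k$, with $C_p(f)\lesssim|f|_p$. If $f\in\BB$, then $\del_\theta f\in\BB$ and $|\del_\theta f|_p\lesssim|f|_{p+1}$.
\item There are projections $\Pi_K$, with range $E^{(K)}$, such that for $p'\ge0$
\begin{equation}\label{smooth}
|\Pi_Kf|_{p+p'}\lesssim K^{p'}|f|_p,\qquad|f-\Pi_Kf|_p\lesssim K^{-p'}|f|_{p+p'} .
\end{equation}
\item (Sharpness.) If $\p_0\le p'\le\p_1$ and $\|f(\Gamma)\|_{p'}\le A$ for all test maps, then $|\Pi_Kf|_{\p_1}\lesssim K^{\p_1-p'}A$.
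\item If $g\in\BB$ and $|g|_{\vv,\p_1}\le c\rho$, then for $|t|\le1$ the flow of $g$ is $\Phi^t=\id+f_t$, with $f_t\in\BB$ and $|f_t|_{\vv[1],p}\le2|g|_{\vv,p}$.
\end{enumerate}
\end{defi}

\begin{defi}[{\bf The structure}]\label{def:E}
We fix a linear space $\EE$ of vector fields such that $\Pi_\XX\EE$ is contained in $\EE$ and consists of regular fields. Let $\BB_\EE$ be the set of $g\in\BB\cap\XX$ whose flow preserves $\EE$. We require $[g,\EE]\subseteq\EE$ for $g\in\BB_\EE$. A field $N_0\in\NN\cap\EE$ is {\em diagonal} if $[\,\cdot\,,N_0]$ commutes with $\Pi_K\Pi_\XX$ on $\BB_\EE$ for all $K>1$.
\end{defi}

When a field is written as $N_0+G$, the constants $C_p(G)$ are chosen so as to serve for $\Pi_\NN G$ too.

\subsection{Main result}

From now on, ``tame'' alone means $C^{\tn+2}$-tame up to order $q=\p_2+2$.

\begin{const}[{\bf The exponents}]\label{con}
Let $0<\e_0\le\tR_0\le\tG_0$, $\mu,\ka_3\ge0$, $0\le\alpha<1$ and $1<\chi<2$. Put
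\[
\bG=\max(1,\tG_0),\qquad\ka_0=\mu+\nu+4,\qquad\ka=\max(\ka_1,\ka_3),\qquad\Delta\p=\p_2-\p_1 .
\]
We assume $\eta>\mu+(\chi-1)\ka_2+1$ and
\begin{equation}\label{exp}
\begin{gathered}
(2-\chi)\ka_2>2\ka_0,\qquad\Delta\p>\ka_0+\ka+\chi\ka_2,\qquad(1-\alpha)\Delta\p>\ka_0+\ka+(\chi-1)\ka_2,\\
\chi\ka_1>\ka_0+\ka,\qquad\alpha\Delta\p\le\ka_2+\chi\ka_1-\ka_0-\ka .
\end{gathered}
\end{equation}
We also assume $\log K_0\ge C/\log\chi$ and, with $M_0=\max(K_0^{\ka_1},\e_0K_0^{\ka_3})$,
\begin{equation}\label{small}
\begin{aligned}
\bG^2\tR_0^{-1}\e_0K_0^{\ka_0}\max\big(1,\tR_0\bG K_0^{\ka_0+(\chi-1)\ka_2}\big)&\le1,\\
M_0K_0^{\ka_0-\Delta\p+(\chi-1)\ka_2}\,\bG\e_0^{-1}\max\big(\tR_0,\e_0\bG K_0^{\alpha\Delta\p}\big)&\le1,\\
M_0K_0^{\ka_0-\chi\ka_1}\,\bG\tR_0^{-1}\max\big(\tR_0,\e_0\bG K_0^{\alpha\Delta\p}\big)&\le1 .
\end{aligned}
\end{equation}
\end{const}

\begin{defi}[{\bf Homological equation}]\label{def:hom}
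Let $F=N_0+G$ be tame on $\vv^{\,0}$ and put $X=\Pi_K\Pi_\XX G$. The set $\OO$ {\em satisfies the homological equation} for $(F,K,\vv,\rho)$ if the following holds. On $\OO$ one has $F\in\EE$ and $|\Pi_\XX G|_{\p_2-1}\lesssim C_{\p_2}(\Pi_\NN^\perp G)$. Moreover there is $g\in\BB\cap E^{(K)}$, defined on $\OO_0$, such that:
\begin{itemize}
\item[(a)] $g\in\BB_\EE$ on $\OO$, and $|g|_{\vv^{\,0},\p_1}\le C|g|_{\vv,\p_1}\le c\rho$;
\item[(b)] for $\p_1\le p\le\p_2$,
\begin{align*}
|g|_p&\le\g^{-1}K^\mu\big(|X|_p+K^{\alpha(p-\p_1)}|X|_{\p_1}\g^{-1}C_p(G)\big),\\
|\Pi_\XX[g,\Pi_\XX^\perp G]|_{p-1}&\le C_{p+1}(G)|g|_{\p_1}+C_{\p_1}(G)|g|_{p+\nu+1};
\end{align*}
\item[(c)] the field $u=-\Pi_K\Pi_\XX\big(F+[g,\Pi_\XX^\perp F]\big)$ satisfies
\begin{align*}
|u|_{\p_1}&\le\e_0\g^{-1}K^{\mu-\eta}C_{\p_1}(G)|X|_{\p_1},\\
|u|_{\p_2}&\le\g^{-1}K^\mu\big(|X|_{\p_2}C_{\p_1}(G)+K^{\alpha\Delta\p}|X|_{\p_1}C_{\p_2}(G)\big);
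\end{align*}
\item[(d)] the time-one flow $\Phi$ of $g$ satisfies
\[
|\Pi_\XX\Phi_*F|_{\vv[1],\p_2-1}\lesssim C_{\p_2}(\Pi_\NN^\perp G)+|g|_{\p_2}C_{\p_1}(G)+|g|_{\p_1}C_{\p_2}(G).
\]
\end{itemize}
\end{defi}

\begin{defi}[{\bf Compatible changes of variables}]\label{def:comp}
Let $\LL$ be a left invertible, $\EE$-preserving change of variables on the domain of $\vv^{\,0}$. It is {\em compatible} with $(F,K,\vv,\rho)$, where $F=N_0+G$, if:
\begin{itemize}
\item[(i)] $\|\LL\circ\Gamma-\Gamma\|_{\vv'[1],\p_1}\lesssim\e_0K^{-1}\|\Gamma\|_{\vv',\p_1}$ for the test maps $\Gamma$ for $\vv^{\,0}$;
\item[(ii)] $\LL_*F=N_0+\hat G$ is tame on $\vv^{\,0}[2]$ and, for $\Pi=\id$ and $\Pi=\Pi_\NN^\perp$,
\begin{gather*}
C_{\vv[2],\p_1}(\Pi\hat G)\le(1+\e_0K^{-1})C_{\vv,\p_1}(\Pi G),\qquad|\Pi_\XX\hat G|_{\vv[2],\p_1}\lesssim|\Pi_\XX G|_{\vv,\p_1},\\
C_{\vv[2],\p_2}(\Pi\hat G)\lesssim C_{\vv,\p_2}(\Pi G)+\e_0K^{\ka_3}C_{\vv,\p_1}(\Pi G).
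\end{gather*}
\end{itemize}
\end{defi}

Given $\g_0>0$, we set for $n\ge0$
\begin{gather*}
K_n=K_0^{\chi^n},\qquad\e_n=\e_0(K_0/K_n)^{\ka_2},\qquad\rho_n=2^{-n-5},\qquad\g_{n+1}=\g_n(1-2^{-n-3}),\\
(\tG_n,\tR_n)=(2-2^{-n})(\tG_0,\tR_0),\qquad(s_n,a_n,r_n)=(\tfrac12+2^{-n-1})(s_0,a_0,r_0),
\end{gather*}
and $\vv_n=(\g_n,\OO_n,s_n,a_n,r_n)$. The symbol $\vv_n[j]$ refers to $\rho=\rho_n$. Note that $\vv_{n+1}\le\vv_n[8]$ and $\g_n\ge3\g_0/4$. At each step, the tameness constants in Definitions \ref{def:hom} and \ref{def:comp} are those carried by the iteration.

\begin{theo}[{\bf Abstract KAM}]\label{thm:main}
Assume Constraint \ref{con}. Let $N_0$ be diagonal and $F_0=N_0+G_0\in\EE$, with $F_0$ and $G_0$ tame on $\vv_0$ and
\begin{equation}\label{sizes}
C_{\p_2}(G_0)\le\g_0\tG_0,\quad C_{\p_2}(\Pi_\NN^\perp G_0)\le\g_0\tR_0,\quad|\Pi_\XX G_0|_{\p_1}\le\g_0\e_0,\quad|\Pi_\XX G_0|_{\p_2}\le\g_0\tR_0 .
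\end{equation}
Put $\HH_0=\id$. For $n\ge0$, let $\LL_{n+1}$ be any map compatible with $(F_n,K_n,\vv_n,\rho_n)$. Let $\OO_{n+1}\subseteq\OO_n$ be any compact set satisfying the homological equation for $(\LL_{n+1})_*F_n$, $K_n$ and $\rho_n$ on the domain of $\vv_n[2]$. Let $g_{n+1}$ be the solution and $\Phi_{n+1}$ its time-one flow, and set
\[
\HH_{n+1}=\Phi_{n+1}\circ\LL_{n+1}\circ\HH_n,\qquad F_{n+1}=(\Phi_{n+1}\circ\LL_{n+1})_*F_n=N_0+G_{n+1}.
\]
Then each $\Phi_n$ is left invertible, $F_n$ is tame on $\vv_n^{\,0}$, $F_n\in\EE$ on $\OO_n$, and the following holds.
\begin{itemize}
\item[{\bf(i)}] On $\vv_n$ one has
\begin{equation}\label{ind}
\begin{aligned}
C_{\p_1}(G_n)&\le\g_n\tG_n,&C_{\p_2}(G_n)&\le\g_n\tG_0K_n^{\ka_1},\\
C_{\p_1}(\Pi_\NN^\perp G_n)&\le\g_n\tR_n,&C_{\p_2}(\Pi_\NN^\perp G_n)&\le\g_n\tR_0K_n^{\ka_1},\\
|\Pi_\XX G_n|_{\p_1}&\le\g_n\e_n,&|\Pi_\XX G_n|_{\p_2-1}&\le\g_n\tR_0K_n^{\ka_1}.
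\end{aligned}
\end{equation}
On $\vv_n[2]$, restricted to $\OO_{n+1}$, one has
\begin{equation}\label{gn}
|g_{n+1}|_{\p_1}\le\bG\e_nK_n^{\mu+1},\qquad|g_{n+1}|_{\p_2}\le\tR_0\bG^{-1}K_n^{\chi\ka_1-\nu-1}.
\end{equation}
\item[{\bf(ii)}] Let $\lambda=\frac12-CK_0^{-1}$. For all $\xi\in\OO_0$ the maps $\HH_n$ converge uniformly to a map
\[
\HH_\infty:\T^d_{\lambda s_0}\times D_{a_0,\p_1}(\lambda r_0)\to\T^d_{s_0/2}\times D_{a_0/2,\p_1}(r_0/2).
\]
If the $\LL_n^{-1}$ also satisfy Definition \ref{def:comp}(i), then the $\HH_n^{-1}$ converge on $\T^d_{s_0/4}\times D_{a_0/2,\p_1}(r_0/4)$ to a left inverse of $\HH_\infty$.
\item[{\bf(iii)}] Let $\OO_\infty=\bigcap_n\OO_n$ and $\vv_\infty=(\g_0/2,\OO_\infty,s_0/2,a_0/2,r_0/2)$. On $\vv_\infty$ the $F_n$ converge pointwise to a field $F_\infty=(\HH_\infty)_*F_0$, that is, $d\HH_\infty[F_0]=F_\infty\circ\HH_\infty$ at the points with $w\in\ell_{a_0,\p_1+\nu}$. Moreover
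\[
\Pi_\XX F_\infty=0,\qquad C_{\vv_\infty,\p_1}(\Pi_\NN F_\infty-N_0)\le2\g_0\tG_0,\qquad C_{\vv_\infty,\p_1}(\Pi_\RR F_\infty)\le2\g_0\tR_0 .
\]
\end{itemize}
\end{theo}

A limit of fields bounded in $C^{\tn+2}$ need not be $C^{\tn+2}$. So in (iii) tameness is meant for $p\le\p_1$, and for $1\le m\le\tn+2$ the left side of $(T_m)$ is the upper limit of the norms of the $m$-th difference quotients along test maps. The theorem is proved in Section \ref{sec:proof}.

\begin{rmk}[{\bf The definitions}]\label{rmk:read}
We have fixed or adjusted the definitions of \cite{CFP} in the following ways.
\begin{enumerate}
\item Test maps have radius $1/2$ there. The radius must shrink with the domain for $\Phi^{-1}\circ\Gamma$ to be a test map again, and it must be small for $\del_\theta\Gamma^{(\theta)}$ to be invertible. The proofs of \cite[Lemmas B.3 and B.1]{CFP} need these two facts as well. Norms and constants are passed to smaller $\vv$ at every step of \cite{CFP}, and we have built this into the definitions. The index $\max(p-1,\p_0)$ in \eqref{lip} replaces $p-1$, because the norms are defined only from $\p_0$ on.
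\item That the constants of $G$ serve for $\Pi_\NN G$ is the convention of \cite[Remark B.2]{CFP}. The inclusion $\Pi_\XX\EE\subseteq\EE$ is stated there for polynomials and used for all fields. In Definition \ref{def:comp}(ii), the bounds on $\Pi_\NN^\perp\hat G$ and $|\Pi_\XX\hat G|_{\p_1}$ are missing from the printed definition. They are announced in the introduction of \cite{CFP} and used at the start of the proof of its Proposition 5.1.
\item Item 3 of Definition \ref{def:reg} combines two axioms of \cite{CFP}, namely $|f|_{\p_1}\lesssim C_{\p_1}(f)$ and $C_{\p_1}(\Pi_Kf)\lesssim K^{\p_1-p'}C_{p'}(f)$ for any tameness constant. We take this to include a bound for $(T_0)$ at the index $p'$; the examples in \cite[Section 4]{CFP} check sharpness through $(T_0)$ alone. We have added the bound on $\del_\theta f$ in item 1, which is evident for the norms of those examples. In exchange we do not use the claim of \cite[Lemma B.1(i)]{CFP} that $\del_\theta$ preserves tameness, whose proof costs one more derivative of the test map.
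\end{enumerate}
Several hypotheses of \cite{CFP} have been dropped, among them item (iii) of its Definition 2.24 and some inequalities of its Constraint 2.21.
\end{rmk}

\begin{rmk}[{\bf The statement}]\label{rmk:corr}
Theorem \ref{thm:main} corrects the printed statement in three places.
\begin{enumerate}
\item In \eqref{small} and \eqref{gn}, \cite{CFP} has $\tG_0$ in place of $\bG$. This makes no difference if $\tG_0\ge1$. For small $\tG_0$ the printed version is false. Take $d=d_1=1$, no variable $w$, $\tn=0$, $F_0=\del_\theta+\epsilon\sin\theta\,\del_y$, $\g_0=1$ and $\LL_1=\id$, so that $g_1=\epsilon\cos\theta\,\del_y$. For $\e_0=\tR_0=\tG_0=C\epsilon$ and fixed $K_0$, the printed constraints hold as $\epsilon\to0$. The printed bound on $|g_1|_{\p_1}$ is then $O(\epsilon^2)$.
\item The last bound in \eqref{ind} is printed with $\p_2$, but it is proved with $\p_2-1$ in \cite[Proposition 5.1]{CFP}, in agreement with (d). If $|f|_{\p_2}\lesssim C_{\p_2}(f)$ for regular fields, the bound with $\p_2$ follows from \eqref{high} below and Lemma \ref{lem:proj}.
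\item Item (ii) is printed with $\lambda=1/2$. But in the example above $\HH_1$ moves part of $D(r_0/2)$ outside $D(r_n)$ for large $n$, where $\LL_{n+1}$ need not be defined. The invertibility of $\HH_\infty$ is not discussed in \cite{CFP}; we obtain it under the extra assumption stated in (ii).
\end{enumerate}
\end{rmk}

\section{Proof of the result}\label{sec:proof}

We first carry out one step and then pass to the limit. The three calculus lemmas that we need are proved in Appendix \ref{app}.

\subsection{The KAM step}

Fix $n$ and write $K,\e,\g,\rho$ for $K_n,\e_n,\g_n,\rho_n$. A subscript $+$ refers to the step $n+1$. The condition on $\log K_0$ gives $K\ge2^nK_0$ with $K_0$ large. Hence a spare factor $K^{-1}$ absorbs any constant, and also a factor $2^n$. Put
\[
M=\max(K^{\ka_1},\e_0K^{\ka_3}),\qquad B=\bG MK^{\ka_0}\max\big(\tR_0,\bG\e K^{\alpha\Delta\p}\big).
\]

\begin{lemma}\label{lem:num}
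For every $n$,
\begin{equation}\label{four}
\bG^2\e K^{\ka_0}\le\tR_0,\qquad\bG^3\e^2K^{2\ka_0}\le\e_+,\qquad B\le\e_+K^{\Delta\p},\qquad B\le\tR_0K_+^{\ka_1}.
\end{equation}
\end{lemma}

\begin{proof}
For $n=0$ this is \eqref{small}. As functions of $K$, the numbers $\e$ and $\e_+$ are multiples of $K^{-\ka_2}$ and $K^{-\chi\ka_2}$, and $MK^{-\ka}$ does not increase. So the ratio of the two sides does not increase with $K$. For the first two inequalities this follows from the first condition in \eqref{exp}, for the third from the next two, and for the fourth from the last two.
\end{proof}

In particular $\bG\e_0\le1$. Also $\tR_0M\le BK^{-\ka_0}$, and so $M\le K_+^{\ka_1}K^{-\ka_0}$.

\begin{proposition}\label{prop:step}
If $F_n$ satisfies \eqref{ind}, then $g_{n+1}$ satisfies \eqref{gn}, $\Phi_{n+1}$ is left invertible, and $F_{n+1}$ is tame on $\vv_{n+1}^{\,0}$, lies in $\EE$ on $\OO_{n+1}$ and satisfies \eqref{ind}.
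\end{proposition}

\begin{proof}
Write $\hat F=N_0+\hat G=(\LL_{n+1})_*F_n$ and $g=g_{n+1}$, and let $\Phi^t$ be the flow of $g$. Norms are taken on $\OO_{n+1}$ and on one of the domains $\vv_n[j]$, $2\le j\le8$. By \eqref{ind} and Definitions \ref{def:comp} and \ref{def:hom},
\[
C_{\p_1}(\hat G)\lesssim\g\bG,\quad C_{\p_2}(\hat G)\lesssim\g\tG_0M,\quad|\Pi_\XX\hat G|_{\p_1}\lesssim\g\e,\quad|\Pi_\XX\hat G|_{\p_2-1}\lesssim C_{\p_2}(\Pi_\NN^\perp\hat G)\lesssim\g\tR_0M .
\]

\smallskip\noindent{\em 1. The generator.} By \eqref{smooth}, $X=\Pi_K\Pi_\XX\hat G$ satisfies $|X|_{\p_1}\lesssim\g\e$ and $|X|_{\p_2}\lesssim\g K\tR_0M$. Items (b) and (c), the condition on $\eta$ and the definition of $B$ give
\begin{gather}
|g|_{\p_1}\lesssim\bG\e K^\mu,\qquad|u|_{\p_1}\lesssim\g\,\e_0\bG\,\e K^{\mu-\eta}\le\g\e_+K^{-1},\label{glow}\\
\bG|g|_{\p_2}+\bG M|g|_{\p_1}+\g^{-1}|X|_{\p_2}+\g^{-1}|u|_{\p_2}\lesssim BK^{-\nu-3}.\label{ghigh}
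\end{gather}
With the last inequality of \eqref{four}, this proves \eqref{gn}. Put $\zeta_p=|g|_{p+\nu+1}$ for $p\ge\p_1$, and $\zeta=\zeta_{\p_1}$. Since $g\in E^{(K)}$, we have $\zeta_p\lesssim K^{\nu+1}|g|_p$. In particular
\begin{equation}\label{zeta}
\zeta\lesssim\bG\e K^{\ka_0-3}\le\tR_0\bG^{-1}K^{-3}\le K^{-3}.
\end{equation}
By (a) the same holds on $\OO_0$. Hence $\Phi^1$ has the left inverse $\Phi^{-1}$, and Lemma \ref{lem:conj} shows that $F_+=\Phi^1_*\hat F$ is tame on $\vv_{n+1}^{\,0}$. On $\OO_{n+1}$ it lies in $\EE$, by (a).

\smallskip\noindent{\em 2. The contribution of $N_0$.} Since $N_0$ is diagonal, $h:=[g,N_0]$ equals $\Pi_K\Pi_\XX h$. By the definition of $u$,
\[
h=-u-X-\Pi_K\Pi_\XX[g,\Pi_\XX^\perp\hat G].
\]
In the norm $\p_1$, Lemmas \ref{lem:proj} and \ref{lem:weak} bound the last term by $CK^{\nu+2}|g|_{\p_1+1}\g\bG$. In the norm $\p_2$, \eqref{smooth} and (b) with $p=\p_2-1$ bound it by $CK^2\g\bG(M|g|_{\p_1}+K^\nu|g|_{\p_2})$. Therefore
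\begin{equation}\label{h}
|h|_{\p_1}\lesssim\g\bG^2\e K^{\ka_0-1}\le\g\tR_0K^{-1},\qquad|h|_{\p_2}\lesssim\g BK^{-1}.
\end{equation}

\smallskip\noindent{\em 3. The tameness constants.} For $0\le t\le1$ set
\[
G^t:=\Phi^t_*\hat F-N_0=\Phi^t_*\hat G+\int_0^t\Phi^\tau_*h\,d\tau,\qquad\text{so that }G^0=\hat G,\quad G^1=G_+ .
\]
Let $\Pi$ be $\id$, $\Pi_\NN$ or $\Pi_\NN^\perp$, and let $A_p=C_p(\hat G)+C_p(\Pi_\NN^\perp\hat G)$. By Lemma \ref{lem:conj}, applied to $\hat G$ and to $h$, we may take
\[
C_p(\Pi G^t)=C_p(\Pi\hat G)+C\big(\zeta A_p+\g\bG\zeta_p+|h|_p\big),\qquad\p_1\le p\le q .
\]
These numbers are finite because $g,h\in E^{(K)}$. For $p=\p_1$ the bracket is $\lesssim\g\tR_0K^{-1}$, by \eqref{zeta} and \eqref{h}. Now $\g_{n+1}\tR_{n+1}-\g_n\tR_n\ge2^{-n-2}\g\tR_0$, and likewise for $\tG$. This margin absorbs the bracket and the factor $1+\e_0K^{-1}$ of Definition \ref{def:comp}, which proves the two bounds on $C_{\p_1}$. For $p=\p_2$ the bracket is $\lesssim\g BK^{-1}$, by \eqref{ghigh} and \eqref{h}. So \eqref{four} gives the two bounds on $C_{\p_2}$, in the stronger form
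\begin{equation}\label{high}
C_{\p_2}(G_+)\lesssim\g\tG_0K_+^{\ka_1}K^{-1},\qquad C_{\p_2}(\Pi_\NN^\perp G_+)\lesssim\g\tR_0K_+^{\ka_1}K^{-1}.
\end{equation}

\smallskip\noindent{\em 4. The new error.} By (d) and \eqref{ghigh}, $|\Pi_\XX G_+|_{\p_2-1}\lesssim\g BK^{-3}$. With \eqref{four} this gives the last bound of \eqref{ind}. It also controls the high modes:
\begin{equation}\label{tail}
|(\id-\Pi_K)\Pi_\XX G_+|_{\p_1}\lesssim K^{1-\Delta\p}\,\g BK^{-3}\le\g\e_+K^{-2}.
\end{equation}
For the low modes, note that $\del_tG^t=h+[g,G^t]$. Taylor's formula in $t$ gives
\[
G_+=\hat G+[g,\Pi_\XX^\perp\hat F]+W,\qquad W=[g,\Pi_\XX\hat G]+\int_0^1(1-t)\big[g,h+[g,G^t]\big]\,dt .
\]
The first identity shows that $W\in\EE$ and that $\Pi_K\Pi_\XX G_+=-u+\Pi_K\Pi_\XX W$. By Step 3, $C_{\p_1}(G^t)\lesssim\g\bG$. Lemma \ref{lem:weak}, \eqref{glow} and \eqref{h} then yield
\[
|\Pi_K\Pi_\XX W|_{\p_1}\lesssim K^{\nu+2}|g|_{\p_1+1}\big(\g\e+|h|_{\p_1}+\g\bG|g|_{\p_1+2}\big)\lesssim\g\bG^3\e^2K^{2\ka_0-2}\le\g\e_+K^{-2}.
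\]
Adding \eqref{glow} and \eqref{tail}, we get $|\Pi_\XX G_+|_{\p_1}\lesssim\g\e_+K^{-1}$, which is the remaining bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: iterative scheme}

For $n=0$, \eqref{ind} follows from \eqref{sizes}. So {\bf (i)} follows from Proposition \ref{prop:step} by induction.

\smallskip
We prove {\bf (ii)}. Let $S_n=\Phi_{n+1}\circ\LL_{n+1}$ and let $\Gamma$ be a test map for $\vv_{n+1}^{\,0}$. By Definition \ref{def:comp}(i), $\LL_{n+1}\circ\Gamma$ is a test map for $\vv_n^{\,0}[3]$. So \eqref{zeta} and $(T_0)$ for $\Phi_{n+1}-\id$ give
\begin{equation}\label{move}
\|S_n\circ\Gamma-\Gamma\|_{\vv'[1],\p_1}\lesssim K_n^{-1},\qquad\text{and}\qquad\sum_nK_n^{-1}\lesssim K_0^{-1}.
\end{equation}
Take $\Gamma=(\theta,z)+f(\theta)$, with $z\in D_{a_0,\p_1}(\lambda r_0)$ and $\|f\|_{\p_1}\le K_0^{-1}$. By induction, $\HH_n\circ\Gamma$ is a test map for $\vv_{n+1}^{\,0}$ on the strip $s_{n+1}-(\frac12-\lambda)s_0$ and at the level $a_{n+1}$. Indeed it stays within $O(K_0^{-1})$ of the identity, and the loss $\rho_n$ in \eqref{move} is less than the next decrease $8\rho_{n+1}$. Hence $\HH_n\circ\Gamma$ is a Cauchy sequence in $\|\cdot\|_{\p_1}$, on the strip $\lambda s_0$ and at the level $a_0/2$. The choice $f=0$ gives $\HH_\infty$.

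Other choices of $f$ give derivatives. Let $x=(\theta^*,z)$, let $e\in V_{a,\p_1}$ be a unit vector, and take $f=\tau e\sin(\theta_1-\theta_1^*)$ with $\tau$ small and independent of $n$. For any differentiable map $\mathcal T$,
\[
\tau\,d\mathcal T(x)[e]=\del_{\theta_1}(\mathcal T\circ\Gamma-\mathcal T)(\theta^*,z).
\]
By \eqref{norms}, a bound on $\mathcal T$ along these test maps is therefore a bound on $d\mathcal T(x)$ as an operator from the index $\p_1$ to the index $\p_0$. Taking $\mathcal T=\HH_{n+1}-\HH_n$, we find that $d\HH_n\to d\HH_\infty$ in this sense. Taking $\mathcal T=S_n-\id$, we find that $dS_n(x)-\id=O(K_n^{-1})$ as $n\to\infty$, at each point $x$ of the domain of $\vv_\infty$, with an arbitrarily small loss in $a$.

If the $\LL_n^{-1}$ satisfy Definition \ref{def:comp}(i), then \eqref{move} holds for $S_n^{-1}$. Run the same argument backwards, starting from the strip $3s_0/8$, the level $3a_0/8$ and the radius $3r_0/8$. The total loss is $\sum\rho_n=1/16$. So the $\HH_n^{-1}$ are uniformly Lipschitz from $V_{3a_0/8,\p_1}$ to $V_{a_0/4,\p_0}$ on $\T^d_{5s_0/16}\times D_{3a_0/8,\p_1}(3r_0/8)$. Thus $\HH_{n+1}^{-1}-\HH_n^{-1}=\HH_n^{-1}\circ S_n^{-1}-\HH_n^{-1}=O(K_n^{-1})$ on the domain stated in (ii), and we may pass to the limit in $\HH_n^{-1}\circ\HH_n=\id$.

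\smallskip
We prove {\bf (iii)}. The field $N_0=F_0-G_0$ is tame, so the $C_{\vv_\infty,\p_1}(F_n)$ are bounded. By \eqref{weak} with $\Gamma=\id$, the derivatives of $F_n$ of orders up to $\tn+2$ are uniformly bounded, as multilinear maps from the index $\p_1$ to the index $\p_0$. Let $x$ be a point of the domain at a level $a'$, with $w\in\ell_{a',\p_1+\nu}$. Then $F_n(x)$ is bounded in $V_{a',\p_1}$, by $(T_0)$. Since $F_{n+1}\circ S_n=dS_n[F_n]$,
\[
F_{n+1}(x)-F_n(x)=F_{n+1}(x)-F_{n+1}(S_nx)+(dS_n(x)-\id)[F_n(x)]=O(K_n^{-1})
\]
in $V_{a'',\p_0}$, for any fixed $a''<a'$ (or $a''=0$ if $a_0=0$). Such points are dense, so $F_n$ converges everywhere to a field $F_\infty$. Passing to the limit in $d\HH_n[F_0]=F_n\circ\HH_n$ gives the conjugacy.

The derivatives of order $\tn+2$ being bounded, those of lower order converge too. Hence $\Pi_\NN$ and $\Pi_\XX$ commute with the limit, and $\Pi_\XX F_\infty=0$ because $\e_n\to0$. In particular $\Pi_\RR F_\infty=\lim\Pi_\NN^\perp G_n$ and $\Pi_\NN F_\infty-N_0=\lim\Pi_\NN G_n$. Along a test map, each Taylor piece of these fields converges pointwise and boundedly, and so do its Fourier coefficients. By Fatou's lemma and the weak lower semicontinuity of Hilbert norms, $(T_0)$ passes to the limit, with the constants $2\g_0\tR_0$ and $2\g_0\tG_0$ given by \eqref{ind}. An $m$-th difference quotient is an average of $m$-th derivatives, so the same argument gives $(T_m)$. \qed

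\appendix
\section{Properties of tame and regular vector fields}\label{app}

\begin{lemma}[{\bf Projections}]\label{lem:proj}
If $F$ is $C^k$-tame with $k\ge\tn$, then each Taylor monomial of $F$ of degree at most $\tn$, and its average, is $C^{k'}$-tame for all $k'$ with constants $\lesssim C_p(F)$. Hence so are $\Pi_\NN F$ and $\Pi_\XX F$.
\end{lemma}

\begin{proof}
Let $P$ be such a monomial, of degree $j$. Then $d_z^mP(\Gamma)[h_1,\dots,h_m]$ vanishes for $m>j$. Otherwise, up to numerical factors and coordinate projections of the arguments and of the value, it is a sum of terms
\begin{equation}\label{mono}
d_z^jF(\Gamma^{(\theta)},0)[h_1,\dots,h_m,\Gamma^{(z)},\dots,\Gamma^{(z)}].
\end{equation}
We may use $(\Gamma^{(\theta)},0)=(\theta,z)+(f^{(\theta)},-z)$ as a test map. Indeed it becomes one if we rescale the parameter $z$ so that it ranges over a tiny domain, and this does not alter the norm of \eqref{mono}. Since $\|\Gamma^{(z)}\|_{\p_0+\nu}\lesssim1$, $(T_j)$ gives the claim for $P$. For $\av P$, replace $\Gamma^{(\theta)}$ by $\theta+\varphi$ in \eqref{mono} and average over $\varphi\in\T^d$. A translation of $\theta$ by $-\varphi$ reduces each term to the case $\Gamma^{(\theta)}=\theta$.
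\end{proof}

\begin{lemma}[{\bf Conjugation}]\label{lem:conj}
Let $g\in\BB$ have flow $\Phi^t$. Put $\zeta_p=|g|_{\vv,\max(p,\p_1)+\nu+1}$ and assume $\zeta:=\zeta_{\p_1}\le c\rho$. Let $F$ be tame on $\vv$, let $\Pi$ be $\id$, $\Pi_\NN$ or $\Pi_\NN^\perp$, and put $A_p=C_p(F)+C_p(\Pi F)$. Then for $|t|\le1$ the field $\Pi\Phi^t_*F$ is tame on $\vv[2]$, with constants
\[
C_p(\Pi F)+C(\zeta A_p+\zeta_pA_{\p_1}).
\]
\end{lemma}

\begin{proof}
Call a field {\em negligible} if it is tame with constants $\lesssim\zeta A_p+\zeta_pA_{\p_1}$, and write $\equiv$ for equality up to a negligible field. We show that composition with $\Phi^{-t}$ changes the constants by a negligible amount, and that
\begin{equation}\label{equiv}
\Pi\Phi^t_*F\equiv(\Pi F)\circ\Phi^{-t}.
\end{equation}

{\em Composition.} Let $\Psi=\id+\psi$, with $\psi=(f_\tau^{(\theta)},\tau'f_\tau^{(z)})$ and $|\tau|,|\tau'|\le1$. Let $\Gamma$ and $h_j$ be as in $(T_m)$. By items 1 and 4 of Definition \ref{def:reg}, any function $e=d_z^i\psi(\Gamma)[h_{j_1},\dots,h_{j_i}]$, $i\ge0$, satisfies
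\begin{equation}\label{e}
\|e\|_{p+\nu}\lesssim\zeta_p+\zeta\Lambda_p,\qquad\text{and in particular}\qquad\|e\|_{\p_0+\nu}\lesssim\zeta .
\end{equation}
The same holds with $\del_\theta\psi$ or $\del_\theta g$ in place of $\psi$. Also $\|\psi(\Gamma)\|_{\p_1}\lesssim\zeta$, so $\Psi\circ\Gamma$ is a test map for $\vv[1]$ if $\Gamma$ is one for $\vv[2]$. As $\psi^{(\theta)}$ does not depend on $z$, the chain rule gives
\[
d_z^m(F\circ\Psi)(\Gamma)[h_1,\dots,h_m]=d_z^mF(\Psi\circ\Gamma)[h_1,\dots,h_m]+\sum d_z^jF(\Psi\circ\Gamma)[k_1,\dots,k_j].
\]
In the finite sum $j\le m$, each $k_i$ is an $h$ or an $e$, and at least one is an $e$. Write $C_p=C_p(F)$. By $(T_m)$ and \eqref{e}, the first term is at most $C_p+C_{\p_1}\Lambda_p+CC_{\p_1}(\zeta_p+\zeta\Lambda_p)$. By $(T_j)$, applied after dividing each $e$ by $C\zeta$, the others are
\begin{equation}\label{others}
\lesssim\zeta C_p+C_{\p_1}(\zeta_p+\zeta\Lambda_p).
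\end{equation}
So $F\circ\Psi$ has constants $C_p+C(\zeta C_p+\zeta_pC_{\p_1})$. This applies to every tame field; in particular negligible fields stay negligible under composition with $\Psi$.

{\em The case $\Pi=\id$.} From now on $\Psi=\Phi^{-t}$. We have
\[
\Phi^t_*F=(F+df_t[F])\circ\Psi,\qquad df_t[F]=\del_\theta f_t\cdot F^{(\theta)}+d_zf_t[F^{(z)}].
\]
By Leibniz' rule, each term of a $z$-derivative of $df_t[F]$ along $\Gamma$ pairs a derivative of $f_t$ with a derivative $U$ of $F$. Here $\|U\|_p\le C_p+C_{\p_1}\Lambda_p$ and $\|U\|_{\p_0}\lesssim C_{\p_1}$. The terms with $\del_\theta f_t$ obey \eqref{others}, by \eqref{norms} and \eqref{e}. So do the terms with $d_zf_t$, by the tameness of $f_t$. Thus $df_t[F]\equiv0$ and $\Phi^t_*F\equiv F\circ\Psi$.

{\em The projections.} Let $\Psi_0=(\Psi^{(\theta)},z)$. Then
\[
F\circ\Psi-F\circ\Psi_0=\int_0^1d_zF(\Psi^{(\theta)},z+\tau'\psi^{(z)})[\psi^{(z)}]\,d\tau' .
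\]
The $z$-derivatives of the integrand up to order $\tn+1$ obey \eqref{others}. By Lemma \ref{lem:proj}, $\Pi_\NN(F\circ\Psi)\equiv\Pi_\NN(F\circ\Psi_0)$. The same formula for $\Pi_\NN F$, which is $C^k$-tame for all $k$, gives $(\Pi_\NN F)\circ\Psi\equiv(\Pi_\NN F)\circ\Psi_0$. Composition with $\Psi_0$ commutes with the projection on a monomial space. For the average of a monomial $P$ of $F$, let $\Psi_0^\tau$ be the flow of $-g^{(\theta)}\cdot\del_\theta$ and integrate by parts in $\theta$:
\[
\av{P\circ\Psi_0}-\av P=\int_0^t\big\langle(\operatorname{div}g^{(\theta)})\,P\circ\Psi_0^\tau\big\rangle\,d\tau\equiv0,
\]
by \eqref{norms}, \eqref{e} and Lemma \ref{lem:proj}. Hence $\Pi_\NN(F\circ\Psi_0)\equiv(\Pi_\NN F)\circ\Psi_0$. As $\Pi_\NN$ preserves negligible fields, this proves \eqref{equiv} for $\Pi_\NN$. The case of $\Pi_\NN^\perp$ follows by subtraction.
\end{proof}

Let $p_*=\p_1-\nu-2$. For $j=0,1,2$ we define the weak norm
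\[
\wk W_j=\sup\|\del_\theta^\beta d_z^mW(\Gamma)[h_1,\dots,h_m]\|_{p_*}.
\]
The supremum is over $|\beta|\le j$, $|\beta|+m\le\tn+j$, all test maps, all $z$, and all $h_i$ with $\|h_i\|_{\p_1}\le1$.

\begin{lemma}[{\bf Weak estimates}]\label{lem:weak}
\begin{itemize}
\item[(i)] If $F$ is tame, then $\wk F_2\lesssim C_{\p_1}(F)$. More generally, for $|\beta|+m\le\tn+2$ and $\p_0+1\le p\le\p_1-\nu-|\beta|$,
\begin{equation}\label{weak}
\|\del_\theta^\beta d_z^mF(\Gamma)[h_1,\dots,h_m]\|_p\lesssim C_{\p_1}(F)\prod_i\|h_i\|_{p+\nu+|\beta|}.
\end{equation}
\item[(ii)] If $g\in\BB$ and $j=1,2$, then $\wk{[g,W]}_{j-1}\lesssim|g|_{\p_1+j}\wk W_j$.
\item[(iii)] If $W\in\EE$, then $|\Pi_K\Pi_\XX W|_{\p_1}\lesssim K^{\nu+2}\wk W_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $\beta=0$ this is $(T_m)$, because $\|\Gamma\|_{\p_1}\lesssim1$. To raise $|\beta|$ by one we differentiate along the test map, as in \cite[Lemma B.1]{CFP}. With $Q=\del_\theta^\beta d_z^mF$ and $h=(h_1,\dots,h_m)$,
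\[
(\del_\theta Q)(\Gamma)[h]\,\del_\theta\Gamma^{(\theta)}=\del_\theta\big(Q(\Gamma)[h]\big)-d_zQ(\Gamma)[\del_\theta\Gamma^{(z)},h]-\sum_iQ(\Gamma)[h_1,\dots,\del_\theta h_i,\dots,h_m].
\]
By \eqref{norms} and the inductive hypothesis, used at the indices $p+1$ and $p$, the right side obeys \eqref{weak} with $|\beta|+1$ in place of $|\beta|$. The matrix $\del_\theta\Gamma^{(\theta)}$ differs from the identity by $O(\sigma)$ in $\|\cdot\|_{\p_1-1}$. As $\sigma$ is small, the Neumann series bounds its inverse in this norm, and \eqref{norms} concludes the induction.

(ii) Differentiate $[g,W]=\del_\theta g\cdot W^{(\theta)}+d_zg[W^{(z)}]-\del_\theta W\cdot g^{(\theta)}-d_zW[g^{(z)}]$ by Leibniz' rule. Each term contains one derivative of $W$ among those allowed in $\wk W_j$, and one derivative of $g$, of order at most $j$ in $\theta$. In the last two summands, the derivative of $g$ is $\lesssim|g|_{\p_1+j}$ in $\|\cdot\|_{\p_1}$, by item 1 of Definition \ref{def:reg}. It enters as a scalar factor or as one more direction $h_i$. In the first two summands, the derivative of $W$ is at most $\wk W_j$ in $\|\cdot\|_{p_*}$. It enters as a scalar factor, or as a direction in the tame estimate for a derivative of $g$ at the index $p_*$. In all cases \eqref{norms} and the tameness of $g$ give the bound.

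(iii) By \eqref{mono} with $m=0$, and since $\|\Gamma^{(z)}\|_{\p_1}\lesssim1$, we have $\|(\Pi_\XX W)(\Gamma)\|_{p_*}\lesssim\wk W_0$ for all test maps. The field $\Pi_\XX W$ is regular, so item 3 of Definition \ref{def:reg} applies with $p'=p_*$.
\end{proof}

\end{document}
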